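# How much stepsize coordination does distributed stochastic approximation need? Two sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yousefian, Nedić and Shanbhag proved convergence of distributed projected stochastic approximation for an $\eta$-strongly monotone, $L$-Lipschitz variational inequality when the agents' stepsizes agree within a factor $1+\beta$, where $\beta<\eta/L$. We strengthen this in two ways. First, coordination can be replaced by a condition on each agent's own stepsize sequence. This allows any number of time scales and discontinuous maps, gives the optimal mean-square order for Lipschitz maps, and has a sharp constant. Second, if only the stepsize ratio is restricted, the true threshold is $\beta=(\pi+o(1))\eta/L$ as $L/\eta\to\infty$, uniformly in the dimension and the number of agents. The constant $\pi$ comes from a sharp $L^1$ Bernstein inequality for nonnegative trigonometric polynomials.

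## 1. Setting and previous results

Let $X=X_1\times\dots\times X_N\subseteq\mathbb R^n$ be a product of nonempty closed convex sets, and let $F:X\to\mathbb R^n$ be Borel. We study
$$x_{k+1,i}=\Pi_{X_i}\big(x_{k,i}-\gamma_{k,i}(F_i(x_k)+w_{k,i})\big).\tag{1}$$
The stepsizes are positive and deterministic. Put $\Gamma_k=\max_i\gamma_{k,i}$ and $\delta_k=\min_i\gamma_{k,i}$, and write $E_k$ for expectation given the history up to $x_k$. Throughout,
$$x_0\in X,\qquad E\|x_0\|^2<\infty,\qquad E_kw_k=0,\qquad E_k\|w_k\|^2\le\nu^2 .$$

An instance is *standard* if $F$ is $\eta$-strongly monotone and $L$-Lipschitz on $X$. Then VI$(X,F)$ has a unique solution $x^*$.

**The source result.** For standard instances, Proposition 3 of [1] proves $x_k\to x^*$ almost surely if
$$\sum_k\gamma_{k,i}=\infty,\qquad\sum_k\gamma_{k,i}^2<\infty,\qquad\Gamma_k\le(1+\beta)\delta_k\tag{2}$$
with $\beta<\eta/L$. The main theorem of [1] applies this, for bounded $X$, to the self-tuned rule
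$$\gamma_{k+1,i}=\gamma_{k,i}(1-c_i\gamma_{k,i}).\tag{3}$$
It requires prescribed initial stepsizes and $c_i\in[c/(1+\beta),c]$, for a common $c<\eta/2$ and $\beta=(\eta-2c)/L$. Its mean-square error bound is asymptotic to $(1+\beta)^2\nu^2/(c^2k)$.

**Other work.** Partially coordinated stepsizes $(k+l_i)^{-t}$, with a common exponent, are treated in [2, 3]. Duvocelle, Mertikopoulos, Staudigl and Vermeulen [4] observe that convergence in strictly monotone games persists when all ratios $\gamma_{k,i}/\gamma_{k,j}$ have positive limits. Their results do not cover different time scales.

Multi-timescale theory [5] gives almost-sure convergence for Lipschitz fields and a fixed hierarchy of scales. For two scales $k^{-t}$ and $k^{-1}$, Chandak [6] obtains mean-square error $O(k^{-t})$ under contraction assumptions. Singh, Borkar and Moulines [7] obtain rates for two scales with polyhedral projections. The works [5–7] do not assume joint monotonicity, so our results do not contain them. They do not cover discontinuous maps, or stepsizes whose ordering keeps changing.

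## 2. New results

### Convergence without coordination

The first theorem needs only the following hypothesis.

**(H)** There are $x^*\in X$, $F^*\in\mathbb R^n$, $\eta>0$ and $L,M\ge0$ such that, for all $x\in X$,
$$\langle F^*,x-x^*\rangle\ge0,\qquad\langle F(x)-F^*,x-x^*\rangle\ge\eta\|x-x^*\|^2,\qquad\|F(x)-F^*\|\le M+L\|x-x^*\|.$$

Standard instances satisfy (H) with $F^*=F(x^*)$ and $M=0$. In general, $F$ need not be continuous or monotone, and $X$ need not be bounded.

Put $a_{k,i}=1/\gamma_{k,i}$. Call the stepsizes *regular* if each sequence $(a_{k,i})_k$ is nondecreasing, tends to infinity, and is $O(k)$. For $s\in[0,1]$ define
$$\theta_i(s)=\limsup_{k\to\infty}\Big(a_{k,i}-a_{k-1,i}-(1-s)\frac{a_{k-1,i}}k\Big).$$
This number depends only on agent $i$'s own sequence.

**Theorem 1.** Assume (H) and regular stepsizes.

**(a)** If $\sum_k\gamma_{k,i}^2<\infty$ and $\theta_i(0)<2\eta$ for every $i$, then $x_k\to x^*$ almost surely and in mean square.

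**(b)** Suppose $M=0$ and $\theta_i(s)<2\eta$ for every $i$. Let $u_k>0$ satisfy $1\le u_{k+1}/u_k\le1+s/k$, for example $u_k=k^s$. If $\Gamma_k=O(1/u_k)$, then $E\|x_k-x^*\|^2=O(1/u_k)$.

**(c)** The constant $2$ in (a) is sharp. With any larger constant, there is a linear, noise-free, two-agent standard instance that satisfies the hypotheses and has $\|x_k\|\to\infty$.

If $a_{k,i}-a_{k-1,i}\to c_i\in[0,\infty)$, then $\theta_i(s)=sc_i$, so the condition $\theta_i(0)<2\eta$ is automatic. For example, each agent may privately choose any rule $b_i(k+l_i)^{-t_i}$ with $b_i,l_i>0$ and $t_i\in(1/2,1]$. No problem parameter need be known. For non-Lipschitz maps the limit is the exact solution, whereas the smoothing scheme of [1] converges to an approximate one.

If each $(a_{k,i})_k$ is also concave, with limiting slope below $2\eta$, then (b) applies with $s=1$ and $u_k=1/\Gamma_k$. For $M=0$ this gives
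$$E\|x_k-x^*\|^2=O\big(\max_i\gamma_{k,i}\big).$$
This order is optimal. Take $X=\mathbb R^N$, $F(x)=\eta x$ and independent unit-variance noise. The second moment of coordinate $i$ satisfies $m_{k+1}=(1-\eta\gamma_{k,i})^2m_k+\gamma_{k,i}^2$, so by induction it stays above a positive multiple of $\gamma_{k,i}$ for $k\ge1$.

**Corollary.** Assume (H) and use (3) with arbitrary $c_i>0$ and $0<\gamma_{0,i}<1/c_i$. Then $x_k\to x^*$ almost surely. If $c_{\max}<2\eta$, then
$$\limsup_k\;kE\|x_k-x^*\|^2\le\frac{c_{\max}(M^2+\nu^2)}{c_{\min}^2(2\eta-c_{\max})}.$$

In the parameter range of [1], this is at most $c/(2\eta-c)<1/3$ times the asymptotic constant obtained there.

### The threshold for arbitrary stepsizes

For $\kappa>1$, let $\beta^*(\kappa)$ be the supremum of all $\beta$ for which (2) implies $x_k\to x^*$ almost surely on every standard instance with $L/\eta\le\kappa$. The dimension and the number of agents are unrestricted. The result of [1] is $\beta^*(\kappa)\ge1/\kappa$.

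**Theorem 2.** For every $\kappa>1$ we have $\beta^*(\kappa)\ge2/(\kappa-1)$. Moreover,
$$\lim_{\kappa\to\infty}\kappa\,\beta^*(\kappa)=\pi.$$

The first bound is a short refinement of the argument in [1]. The limit is the main assertion. We do not determine $\beta^*(\kappa)$ exactly for fixed $\kappa$.

In all proofs we translate so that $x^*=0$.

## 3. Proof of Theorem 1(a), (b) and the corollary

Weighting errors by inverse stepsizes is standard, but a single weighted sum controls only the slowest agents. We use one weighted sum for each set of agents and induct downward on the set.

### A drift inequality for each set of agents

Put $G=F-F^*$ and $g_k=G(x_k)+w_k$. Since $X$ is a product, (H) gives $\Pi_{X_i}(-\gamma F_i^*)=0$ for every $\gamma>0$. Nonexpansiveness of the projection yields
$$a_{k,i}\|x_{k+1,i}\|^2\le a_{k,i}\|x_{k,i}\|^2-2\langle x_{k,i},g_{k,i}\rangle+\Gamma_k\|g_{k,i}\|^2.\tag{4}$$
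All second moments are finite, by induction on $k$.

For part (a), set $s=0$ and $u_k=1$. In both parts, choose $\mu\in(0,\eta/2)$ with $\max_i\theta_i(s)<2\eta-4\mu$. For nonempty $S\subseteq\{1,\dots,N\}$ put
$$a_{k,S}=\sum_{i\in S}a_{k,i},\qquad A_{k,S}=\min\{a_{k,S},\ \mu(k+1)/2\}.$$
By regularity, $A_{k,S}$ is nondecreasing in $k$, and $A_{k,S}\le a_{k,S}\le C_0A_{k,S}$ for a constant $C_0$. For any nonnegative array $(p_{k,i})$ define
$$U_{k,S}=\frac1{A_{k-1,S}}\sum_{i\in S}a_{k-1,i}\,p_{k,i}.\tag{5}$$

Take $p_{k,i}=u_k\|x_{k,i}\|^2$, fix $S$, and let $B_k=u_{k+1}/A_{k,S}$. Summing (4) over $S$ gives
$$U_{k+1,S}-U_{k,S}\le B_k\Big[\sum_{i\in S}\Big(a_{k,i}-a_{k-1,i}\frac{B_{k-1}}{B_k}\Big)\|x_{k,i}\|^2-2\langle x_{k,S},g_{k,S}\rangle+\Gamma_k\|g_k\|^2\Big].$$
For large $k$, each coefficient in the sum is at most $2\eta-3\mu$. To see this, note that $u_k/u_{k+1}\ge1-s/k$ and consider two cases.

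- If $A_{k,S}=\mu(k+1)/2$, then $B_{k-1}/B_k\ge(1-s/k)(1+1/k)$. The coefficient is at most $\theta_i(s)+o(1)$.
- Otherwise $a_{k-1,i}/k\le\mu$ and $B_{k-1}/B_k\ge1-s/k$. The coefficient is at most $\theta_i(s)+\mu+o(1)$.

Next, (H) gives
$$\begin{aligned}-2\langle x_S,G_S(x)\rangle&\le-2\eta\|x\|^2+2\|x_{S^c}\|(M+L\|x\|)\\&\le(\mu-2\eta)\|x\|^2+f(\|x_{S^c}\|^2),\end{aligned}$$
where $f(t)=L^2t/\mu+2M\sqrt t$. For large $k$ we also have $\Gamma_k\|g_k\|^2\le\mu\|x_k\|^2+3\Gamma_k(M^2+\|w_k\|^2)$. Hence, beyond a deterministic index,
$$U_{k+1,S}\le U_{k,S}+B_k\Big[-\mu\|x_{k,S}\|^2+f(\|x_{k,S^c}\|^2)+3\Gamma_k(M^2+\|w_k\|^2)-2\langle x_{k,S},w_{k,S}\rangle\Big].\tag{6}$$

### A deterministic lemma

**Lemma 3.** Let $p_{k,i}\ge0$ and define $U_{k,S}$ by (5). Let $b\ge0$, and let $f$ be continuous and nondecreasing, with $f(0)=0$ and $f(t)=O(1+t)$. Suppose that, for every nonempty $S$ and all large $k$,
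$$U_{k+1,S}\le U_{k,S}+\frac1{A_{k,S}}\Big[-\mu\sum_{i\in S}p_{k,i}+f\Big(\sum_{j\notin S}p_{k,j}\Big)+b\Big]+\zeta_{k,S},\tag{7}$$
where $\sum_k\zeta_{k,S}$ converges. Then $(p_{k,i})$ is bounded. If $b=0$, then $p_{k,i}\to0$.

*Proof.* Let $\bar p_{k,S}$ be the average of $(p_{k,i})_{i\in S}$ with weights $a_{k-1,i}$. Then $\bar p_{k,S}\le U_{k,S}\le C_0\bar p_{k,S}$.

Fix $S$ and $Y>0$. Suppose that $U_{k,S\cup\{j\}}\le Y$ for all $j\notin S$ and all large $k$. This is vacuous when $S$ is the full set. We claim that
$$\limsup_kU_{k,S}\le H:=C_0\max\Big\{Y,\ \frac{f(NY)+b+Y}\mu\Big\}.\tag{8}$$

First, for $j\notin S$, the bound $\bar p_{k,S\cup\{j\}}\le Y$ gives
$$\frac{p_{k,j}}{A_{k,S}}\le C_0Y\Big(\frac1{a_{k-1,j}}+\frac1{a_{k-1,S}}\Big)\to0 .$$
Thus (7) implies $U_{k+1,S}\le U_{k,S}+o(1)$.

Second, suppose $U_{k,S}>H$. Then $\bar p_{k,S}>Y$. The number $\bar p_{k,S\cup\{j\}}\le Y$ is a convex combination of $\bar p_{k,S}$ and $p_{k,j}$, so $p_{k,j}\le Y$ for every $j\notin S$. Also $\sum_{i\in S}p_{k,i}\ge\bar p_{k,S}>H/C_0$. The bracket in (7) is therefore at most $-Y$.

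Since $\sum_k1/A_{k,S}=\infty$, it follows that $U_{l,S}\le H$ for infinitely many $l$. If $l$ is the last such index before $k$, the two observations give
$$U_{k,S}\le H+o(1)+\sum_{l<m<k}\zeta_{m,S}.$$
As $k\to\infty$ we have $l\to\infty$, and (8) follows.

Downward induction on $|S|$ now shows that every $U_{k,S}$ is bounded. If $b=0$, the same induction with $Y\downarrow0$ shows that $U_{k,S}\to0$. Finally, $p_{k,i}\le U_{k,\{i\}}$. ∎

### Conclusion

*Part (a).* Take expectations in (6), using concavity of $f$. This gives (7) for $p_{k,i}=E\|x_{k,i}\|^2$, with $b=0$. Here $\zeta_{k,S}=O(\Gamma_k^2)$, because $1/A_{k,S}\le C_0\Gamma_k$. Lemma 3 gives $E\|x_k\|^2\to0$.

Now read (6) pathwise, with
$$\zeta_{k,S}=\frac{3\Gamma_k(M^2+\|w_k\|^2)}{A_{k,S}}-\frac{2\langle x_{k,S},w_{k,S}\rangle}{A_{k,S}}.$$
The first terms have summable expectations. The second terms are martingale differences with variances $O(\Gamma_k^2)$. So $\sum_k\zeta_{k,S}$ converges almost surely, and Lemma 3 gives $x_k\to0$ almost surely.

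*Part (b).* Here $f$ is linear, $1\le u_{k+1}/u_k\le2$, and $u_k\Gamma_k$ is bounded. Taking expectations in (6) gives (7) for $p_{k,i}=u_kE\|x_{k,i}\|^2$, with $2f$ in place of $f$, a finite $b$, and $\zeta=0$. This array is therefore bounded. ∎

*The corollary.* Rule (3) gives $a_{k+1,i}-a_{k,i}=c_i/(1-c_i\gamma_{k,i})\ge c_i$. Hence $\gamma_{k,i}\downarrow0$, the increments tend to $c_i$, and part (a) applies. In particular $E\|g_k\|^2\le M^2+\nu^2+o(1)$.

Put $V_k=\sum_ia_{k-1,i}E\|x_{k,i}\|^2$. If $c_{\max}<2\eta$, summing (4) over all agents gives
$$V_{k+1}\le\Big(1-\frac{2\eta-c_{\max}-o(1)}{c_{\max}k}\Big)V_k+\frac{M^2+\nu^2+o(1)}{c_{\min}k}.$$
A recursion $V_{k+1}\le(1-\lambda/k)V_k+B/k$ with $\lambda>0$ forces $\limsup V_k\le B/\lambda$. Since $V_k\ge(c_{\min}-o(1))\,kE\|x_k\|^2$, the bound follows. ∎

## 4. A sharp Bernstein inequality

The classical $L^1$ Bernstein inequality states that $\int|p'|\le n\int|p|$ for trigonometric polynomials of degree $n$. We need the following improvement for nonnegative polynomials, for which we know no reference.

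**Lemma 4.** If $p\ge0$ is a trigonometric polynomial of degree at most $n$, then
$$\int_0^{2\pi}|p'|\le\frac{2n}\pi\int_0^{2\pi}p.$$
Equality holds for $p(t)=1+\cos nt$.

*Proof.* Assume $n\ge1$. By compactness, some nonconstant $p$ maximizes the ratio $\int|p'|/\int p$. Call the maximum $\Lambda$. Translate so that $p$ has a global maximum at $0$. Since $p'(0)=0$, the function
$$q(t)=p'(t)\cot(t/2)$$
is a real trigonometric polynomial of degree at most $n$, and $q(0)=2p''(0)$.

We have $q^2\le Cp$ for some $C$. Near $0$ this holds because $p(0)>0$. Elsewhere it follows from $(p')^2\le2\|p''\|_\infty\,p$, a consequence of Taylor's formula and $p\ge0$. Hence $p+\varepsilon q+C\varepsilon^2/4\ge0$ for every real $\varepsilon$. By maximality,
$$\int\operatorname{sgn}(p')(p'+\varepsilon q')\le\int|p'+\varepsilon q'|\le\Lambda\int(p+\varepsilon q+C\varepsilon^2/4).$$
Equality holds at $\varepsilon=0$, so
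$$\int\operatorname{sgn}(p')\,q'=\Lambda\int q.\tag{9}$$

The function $q$ vanishes at every zero of $p'$ in $(0,2\pi)$. Also, $p'$ is negative just after $0$ and positive just before $2\pi$. The left side of (9) is therefore $q(0)+q(2\pi)=4p''(0)$.

Write the even part of $p$ as $p_e(t)=\sum_{m=0}^n\alpha_m\cos mt$. Since $\int_0^{2\pi}\sin(mt)\cot(t/2)\,dt=2\pi$ for $m\ge1$, we have $\int q=-2\pi\sum m\alpha_m$. Integration by parts also gives
$$\int q=\int\frac{p(t)-p(0)}{2\sin^2(t/2)}\,dt<0.$$
Thus $\sum m\alpha_m>0$, and (9) becomes
$$\Lambda=\frac2\pi\cdot\frac{\sum m^2\alpha_m}{\sum m\alpha_m}.$$

Finally, use the Fourier series $x(1-x)=\sum_{j\ge1}(1-\cos2\pi jx)/(\pi j)^2$, valid on $[0,1]$, at $x=m/n$:
$$\sum_mm(n-m)\alpha_m=\frac{n^2}{\pi^2}\sum_{j\ge1}\frac{p_e(0)-p_e(2\pi j/n)}{j^2}\ge0.$$
Hence $\Lambda\le2n/\pi$. ∎

## 5. An averaging bound for monotone flows

In this section $F$ is monotone and $1$-Lipschitz on $X$, and $0$ solves VI$(X,F)$. Put
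$$q_i(x)=\langle F_i(x)-F_i(0),x_i\rangle,\qquad Q=\sum_i|q_i|,\qquad\psi_i(x)=\langle F_i(0),x_i\rangle,\qquad\psi=\sum_i\psi_i.$$
On $X$ we have $\psi_i\ge0$ and $\sum_iq_i\ge0$. By Cauchy–Schwarz,
$$Q(x)\le\|x\|^2,\qquad\sum_i|q_i(x)-q_i(z)|\le(\|x\|+\|z\|)\|x-z\|.\tag{10}$$

Let $N_X$ be the normal cone of $X$. The operator $F+N_X$ is maximal monotone [8, Theorem 3]. Hence every $y(0)\in X$ starts a unique Lipschitz curve $y:[0,\infty)\to X$ with
$$v:=-\dot y\in F(y)+N_X(y)\quad\text{a.e.},$$
and $y(t)$ is a nonexpansive function of $y(0)$ [9, Théorème 3.1].

We record two consequences. First, since $N_X$ is the product of the cones $N_{X_i}$,
$$\tfrac12\tfrac d{dt}\|y_i\|^2=-q_i(y)-r_i,\qquad\text{where }r_i\ge\psi_i(y)\ge0.\tag{11}$$
Thus $\|y\|$ is nonincreasing, and
$$\int_0^\infty\psi(y)\le\int_0^\infty\sum_ir_i\le\tfrac12\|y(0)\|^2.\tag{12}$$
Second, a normal vector at $y(t)$ is orthogonal to the two-sided derivative $\dot y(t)$. So almost everywhere
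$$\|v\|^2=\langle F(y),v\rangle,\qquad\text{and hence}\qquad\|v\|\le\|F(0)\|+\|y(0)\|.\tag{13}$$

**Proposition 5.** For every $\alpha\in(0,1)$ there is $T\ge1$, depending only on $\alpha$, such that
$$\int_0^\tau Q(y(t))\,dt\le\Big(\frac2\pi+\alpha\Big)\tau\,\|y(0)\|^2\qquad\text{for all }\tau\ge T.$$

We will show that on most time windows $y$ has almost no frequencies above $1$, and then apply Lemma 4. Step 2 adapts an idea from nonlinear ergodic theory, due to Baillon and Bruck: a nonexpansive map that is nearly isometric on a set is nearly affine on its convex hull.

*Proof.* By scaling, assume $\|y(0)\|=1$. Put $\sigma=\alpha/10$.

**Step 1: bounded speed and good windows.** Let
$$K(t,t')=\langle v(t)-v(t'),\,y(t)-y(t')\rangle\ge0.$$
For $h>0$ we have $\frac d{dt}\|y(t+h)-y(t)\|^2=-2K(t+h,t)$. Consequently $\|v\|$ is nonincreasing off a null set, and $\int_0^\infty K(t+h,t)\,dt\le2$.

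By (13), $\|v\|^2+2\frac d{dt}\psi(y)\le\|F(y)-F(0)\|^2\le1$. By (12), there is $t_0\in[0,1]$ with $\psi(y(t_0))\le1/2$. Integrating from $t_0$ to $2$ gives $\int_1^2\|v\|^2\le3$. Hence $\|v(t)\|\le2$ for almost every $t\ge2$.

Partition $[2,\infty)$ into windows $I$ of length $\ell\ge1/\sigma$, to be chosen below. Set $D_I=\ell^{-2}\iint_{I\times I}K$. Then
$$\sum_ID_I\le4/\ell.\tag{14}$$

**Step 2: an inequality on one window.** Fix a window and shift time so that it is $[0,\ell]$. Write $D=D_I$, and let $\operatorname{av}$ denote the average over the window. For a scalar function $\phi$, put $y_\phi=\operatorname{av}(\phi y)$ and $v_\phi=\operatorname{av}(\phi v)$. We claim that if $\phi,\chi$ have mean zero and $|\phi|,|\chi|\le1$, then
$$|\langle v_\chi,y_\phi\rangle|\le\|y_\phi\|\,\|y_\chi\|+\tfrac92D.\tag{15}$$

Let $\lambda_\pm=1\pm\phi/2$ and $z_\pm=\operatorname{av}(\lambda_\pm y)\in X$. By monotonicity,
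$$g_\pm(t):=\langle v(t)-F(z_\pm),\,y(t)-z_\pm\rangle\ge0.$$
The covariance identity gives
$$\operatorname{av}(\lambda_\pm g_\pm)=\frac1{2\ell^2}\iint\lambda_\pm(t)\lambda_\pm(t')K(t,t')\,dt\,dt'\le\tfrac98D.$$
Since $\lambda_\pm\ge1/2$, we get $\operatorname{av}g_\pm\le\frac94D$. Now $z_+-z_-=y_\phi$, and therefore
$$\operatorname{av}\big(\chi(g_--g_+)\big)=\langle v_\chi,y_\phi\rangle+\langle F(z_+)-F(z_-),y_\chi\rangle.$$
The Lipschitz bound on $F$ now gives (15).

**Step 3: high frequencies are small.** Let $\xi_m=2\pi m/\ell$ for $m\ge1$. Abbreviate $\cos\xi_mt$ and $\sin\xi_mt$ by $\cos$ and $\sin$, and put $P_m=\|y_{\cos}\|^2+\|y_{\sin}\|^2$. Integration by parts gives
$$v_{\sin}=\xi_my_{\cos},\qquad v_{\cos}=-\xi_my_{\sin}-\frac{y(\ell)-y(0)}\ell.$$
In particular $P_m\le20/\xi_m^2$. Apply (15) with $(\phi,\chi)=(\cos,\sin)$ and with $(\sin,\cos)$, and add:
$$(\xi_m-1)P_m\le\frac2\ell\sqrt{P_m}+9D.$$
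For $\xi_m>1$, Young's inequality and the previous bound give
$$P_m\le\frac4{\ell^2(\xi_m-1)^2}+\min\Big\{\frac{18D}{\xi_m-1},\ \frac{20}{\xi_m^2}\Big\}.$$

Sum this over $\xi_m>1+\sigma$. The first terms total at most $4/(\ell\sigma)^2+2/(\pi\ell\sigma)$. For fixed $\ell$, the sum of the second terms tends to zero as $D\to0$, by dominated convergence.

Let $\tilde y$ be the part of the Fourier series of $y$ with frequencies at most $1+\sigma$. By Parseval's identity, we can choose first $\ell$ and then $D_0>0$, depending only on $\sigma$, so that
$$D\le D_0\quad\Longrightarrow\quad\operatorname{av}\|y-\tilde y\|^2\le\sigma^4.$$
Call a window *good* if $D\le D_0$.

**Step 4: applying Lemma 4.** On a good window put $p_i=\|y_i\|^2$ and $\tilde p_i=\|\tilde y_i\|^2$. Each $\tilde p_i$ is a nonnegative trigonometric polynomial with frequencies at most $2(1+\sigma)$. Since $\operatorname{av}\|\tilde y\|^2\le1$, Lemma 4 and Cauchy–Schwarz give
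$$\sum_i\operatorname{av}|\tilde p_i'|\le\frac4\pi(1+\sigma),\qquad\sum_i\operatorname{av}|p_i-\tilde p_i|\le2\sigma^2.$$
Consequently
$$\frac1\ell\int_0^{\ell-\sigma}\sum_i|p_i(t+\sigma)-p_i(t)|\,dt\le\frac4\pi\sigma(1+\sigma)+4\sigma^2.$$
On the other hand, (10), (11) and $\|v\|\le2$ give
$$Q(y(t))\le\frac1{2\sigma}\sum_i|p_i(t+\sigma)-p_i(t)|+\frac1\sigma\int_t^{t+\sigma}\sum_ir_i+4\sigma.$$
Integrate over $[0,\ell-\sigma]$, use (12), and use $Q\le1$ on the rest of the window. This gives
$$\operatorname{av}Q(y)\le\frac2\pi(1+\sigma)+2\sigma+\frac1{2\ell}+4\sigma+\frac\sigma\ell\le\frac2\pi+9\sigma.$$

By (14), the windows that are not good have total length at most $4/D_0$. Returning to the original time variable,
$$\int_0^\tau Q(y)\le\Big(\frac2\pi+9\sigma\Big)\tau+2+\ell+\frac4{D_0}.$$
Take $T=(2+\ell+4/D_0)/\sigma$. ∎

## 6. Proof of the lower bounds in Theorem 2

Rescale $F$, the noise and the stepsizes so that $L=1$. We may then take $\eta=1/\kappa$. Put $h_k=(\Gamma_k+\delta_k)/2$ and write $\gamma_{k,i}=h_kd_{k,i}$. By (2),
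$$|d_{k,i}-1|\le\varepsilon:=\frac\beta{2+\beta},\qquad\sum h_k=\infty,\qquad\sum h_k^2<\infty.$$
Constants $C$ below may depend on the instance.

For any $z\in X$ determined by the history up to $x_k$, nonexpansiveness of the projection gives
$$E_k\|x_{k+1}-z\|^2\le\|x_k-z\|^2-2h_k\sum_id_{k,i}\langle F_i(x_k),x_{k,i}-z_i\rangle+Ch_k^2(1+\|x_k\|^2).\tag{16}$$
Taking $z=0$,
$$E_k\|x_{k+1}\|^2+2(1-\varepsilon)h_k\psi(x_k)\le(1-2\eta h_k)\|x_k\|^2+2\varepsilon h_kQ(x_k)+Ch_k^2(1+\|x_k\|^2).\tag{17}$$

Put $m_k=E\|x_k\|^2$. It suffices to prove
$$\sum_kh_km_k<\infty.\tag{18}$$
Indeed, (17) then makes $\|x_k\|^2$ a nonnegative supermartingale up to terms with summable expectations, so it converges almost surely. Its limit is zero because $\sum h_k\|x_k\|^2<\infty$ almost surely and $\sum h_k=\infty$.

**The bound $2/(\kappa-1)$.** If $\beta<2/(\kappa-1)$, then $\varepsilon<\eta$. By (10) and (17),
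$$m_{k+1}\le m_k-(\eta-\varepsilon)h_km_k+Ch_k^2$$
for large $k$. This proves (18).

**The asymptotic bound.** Fix $b\in(0,\pi)$ and let $\beta=b\eta$, so that $2\varepsilon\le b\eta$. Choose $\alpha\in(0,1)$ with
$$\lambda:=2-b(2/\pi+2\alpha)>0,$$
and take $T$ from Proposition 5. Assume $\kappa$ is so large that
$$\varepsilon(T+1)\le\alpha^2/72,\qquad\eta(T+1)\le\lambda/4.\tag{19}$$
This requirement on $\kappa$ depends only on $b$.

Discard finitely many indices so that $h_k\le1$. Split the remaining indices into consecutive blocks on which $\tau:=\sum h_k$ lies in $[T,T+1]$. Fix a block $k_0\le k<k_1$ and put $m=m_{k_0}$. Sums below run over this block. Write $\mathrm{err}$ for any quantity bounded by $C(1+m)\sum h_k^2$, with $C$ independent of the block.

By (17) and the discrete Gronwall inequality, $m_k\le C(1+m)$ on the block. Inserting this into the last term of (17), and using $\varepsilon\tau\le1/4$, gives
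$$m_k\le2m+\mathrm{err},\qquad\sum h_kE\psi(x_k)\le2m+\mathrm{err}.\tag{20}$$

Let $y$ be the flow of Section 5 with $y(0)=x_{k_0}$. Put $t_k=h_{k_0}+\dots+h_{k-1}$ and $y_k=y(t_k)$, so that $E\|y_k\|^2\le m$. By (10) and (13), replacing the integrals in (12) and Proposition 5 by Riemann sums costs only $\mathrm{err}$:
$$\sum h_kE\psi(y_k)\le\frac m2+\mathrm{err},\qquad\sum h_kEQ(y_k)\le\Big(\frac2\pi+\alpha\Big)\tau m+\mathrm{err}.\tag{21}$$

We next bound $e_k=E\|x_k-y_k\|^2$. For fixed $z\in X$, the flow satisfies $\frac d{dt}\|y-z\|^2\le-2\langle F(y),y-z\rangle$. Integrate this over $[t_k,t_{k+1}]$ with $z=x_{k+1}$. Using (13) and $E\|x_{k+1}-x_k\|^2\le Ch_k^2(1+m)$, we obtain
$$e_{k+1}\le E\|x_{k+1}-y_k\|^2-2h_kE\langle F(y_k),y_k-x_k\rangle+Ch_k^2(1+m).$$
Now apply (16) with $z=y_k$, and write $d_{k,i}=1+(d_{k,i}-1)$. By monotonicity, the term $-2h_k\langle F(x_k)-F(y_k),x_k-y_k\rangle$ may be dropped. For the remaining term, splitting off $F(0)$ gives
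$$\sum_i|\langle F_i(x_k),x_{k,i}-y_{k,i}\rangle|\le\|x_k\|\|x_k-y_k\|+\psi(x_k)+\psi(y_k).$$
Therefore
$$e_{k+1}\le e_k+2\varepsilon h_kE\big[\|x_k\|\|x_k-y_k\|+\psi(x_k)+\psi(y_k)\big]+Ch_k^2(1+m).$$
We have $e_{k_0}=0$ and $E\big[\|x_k\|\|x_k-y_k\|\big]\le\frac72m+\mathrm{err}$. So (20), (21) and $\tau\ge1$ give
$$e_k\le12\varepsilon\tau m+\mathrm{err}.$$

By (10), Young's inequality and (19),
$$E|Q(x_k)-Q(y_k)|\le\frac\alpha{12}E(\|x_k\|+\|y_k\|)^2+\frac3\alpha e_k\le\alpha m+\mathrm{err}.$$
Iterating (17) across the block and using (21), we conclude that
$$\begin{aligned}m_{k_1}&\le e^{-2\eta\tau}m+2\varepsilon\sum h_kEQ(x_k)+\mathrm{err}\\&\le(1-\lambda\eta\tau+2\eta^2\tau^2)\,m+\mathrm{err}\\&\le(1-\lambda\eta/2)\,m+\mathrm{err}.\end{aligned}$$

Since $\sum_kh_k^2<\infty$, this recursion shows that the values of $m$ at the starts of the blocks are summable. Then (20) gives (18). Thus $\liminf_{\kappa\to\infty}\kappa\beta^*(\kappa)\ge\pi$. ∎

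## 7. Sharpness of the constants $2$ and $\pi$

Both examples use the classical mechanism of parametric resonance. Take $X=\mathbb R\times\mathbb R$, no noise, $x_0=(1,0)$, and
$$F(x)=(x_1+\omega x_2,\ x_2-\omega x_1).$$
Then $\eta=1$ and $L=\kappa=\sqrt{1+\omega^2}$.

**Lemma 6.** Let $g_1,g_2$ be smooth $2\pi$-periodic functions with
$$J:=\int_0^{2\pi}(g_1-g_2)\sin\varphi\cos\varphi\,d\varphi>2\pi.$$
For all large $\omega$ there are regular stepsizes $\gamma_{k,i}\asymp1/(k+1)$ such that $\|x_k\|\to\infty$ and
$$\frac{\Gamma_k}{\delta_k}\le1+\frac{\|g_1-g_2\|_\infty}\omega+O(\omega^{-2}),\qquad\theta_i(0)\le\max g_i'+O(\omega^{-1}).$$

*Proof.* Write $x_k=\rho_k(\cos\varphi_k,\sin\varphi_k)$. Define
$$d_i=\frac1{1+g_i/\omega},\qquad h_k=\frac1{B(k+1)},\qquad\gamma_{k,i}=h_kd_i(\varphi_k),$$
where $B$ is large and is chosen after $\omega$. There is no noise, so these are deterministic sequences. The ratio bound is immediate.

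For large $B$, each step moves $x_k$ by less than $\rho_k/2$. Taylor expansion gives
$$\log\frac{\rho_{k+1}}{\rho_k}=h_kR(\varphi_k)+O(h_k^2),\qquad\varphi_{k+1}-\varphi_k=h_k\Omega(\varphi_k)+O(h_k^2),$$
with constants independent of $B$ and $k$. Here
$$\begin{aligned}R&=-d_1\cos^2\varphi-d_2\sin^2\varphi+\omega(d_2-d_1)\sin\varphi\cos\varphi,\\\Omega&=\omega(d_2\cos^2\varphi+d_1\sin^2\varphi)+(d_1-d_2)\sin\varphi\cos\varphi.\end{aligned}$$
As $\omega\to\infty$,
$$R=-1+(g_1-g_2)\sin\varphi\cos\varphi+O(\omega^{-1}),\qquad\Omega=\omega+O(1).$$
Hence, for large $\omega$, we have $\Omega>0$ and
$$\int_0^{2\pi}\frac R\Omega\,d\varphi=\frac{J-2\pi}\omega+O(\omega^{-2})>0.$$

The sequence $\log\rho_k-\int_0^{\varphi_k}R/\Omega$ has increments $O(h_k^2)$, so it converges. Since $\varphi_k\to\infty$, it follows that $\rho_k\to\infty$.

Finally,
$$\begin{aligned}a_{k,i}-a_{k-1,i}-\frac{a_{k-1,i}}k&=\frac{B(k+1)}\omega\big(g_i(\varphi_k)-g_i(\varphi_{k-1})\big)\\&=\frac{k+1}k\Big(\frac{(g_i'\Omega)(\varphi_{k-1})}\omega+O(h_{k-1})\Big).\end{aligned}$$
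This proves the bound on $\theta_i(0)$. The right side is bounded independently of $B$ and $k$, while $a_{k-1,i}/k\ge B/2$. So $a_{k,i}$ is increasing when $B$ is large, and the stepsizes are regular. ∎

**Completion of Theorem 2.** Let $b>b'>\pi$. Take $g_2=0$, and let $g_1$ be a mollification of $b'\operatorname{sgn}(\sin2\varphi)$. Then $\|g_1\|_\infty\le b'$, and $J$ can be made arbitrarily close to $2b'>2\pi$. For all large $\kappa$, Lemma 6 gives divergence under (2) with $\beta=b/\kappa$. Hence $\limsup_{\kappa\to\infty}\kappa\beta^*(\kappa)\le\pi$. ∎

**Proof of Theorem 1(c).** Let $\theta>\theta'>2$. Let $g_1$ be a mollification of the $\pi$-periodic sawtooth equal to $\theta'\varphi$ on $(-\pi/2,\pi/2)$, and put $g_2(\varphi)=g_1(\varphi-\pi/2)$. The sawtooth jumps downward, so $g_i'\le\theta'$. Also, $J$ can be made arbitrarily close to
$$2\theta'\int_{-\pi/2}^{\pi/2}\varphi\sin2\varphi\,d\varphi=\pi\theta'>2\pi.$$
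For large $\omega$, Lemma 6 gives regular, square-summable stepsizes with $\theta_i(0)<\theta=\theta\eta$ and $\|x_k\|\to\infty$. ∎
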